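\documentclass{article}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bh}{{\bf h}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{{\rm div}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}

\title{Einstein metrics and critical pseudoconvex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A strongly pseudoconvex hypersurface $M$ in a complex $n$-manifold $Z$ with a holomorphic volume form $\Psi$ carries a natural measure, which goes back to Fefferman \cite{Fe}. Donaldson and Lehmann \cite{DL} study its total mass $A(M)$ as a complex version of affine surface area. The first variation of $A$ is a function $\bh$ on $M$. The hypersurfaces with $\bh$ constant, which we call {\it critical}, are the stationary points of $A$ for a given enclosed volume $V$. It is shown in \cite{DL} that Sasaki-Einstein hypersurfaces are critical, with a partial converse when $n=3$, and one example of another kind is pointed out: $S^{2}\times T^{3}$. In $\bC^{2}$ the problem was considered earlier by Hammond \cite{Ha} and by Barrett and Hammond \cite{BH}, who deduce from a theorem of Li \cite{Li} that the compact solutions are images of the sphere under maps with constant Jacobian. All the compact solutions that we have found in the literature are Sasakian or locally homogeneous.

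We show that the equation $\bh={\rm constant}$ contains the Einstein equation of Riemannian geometry in real dimension $n$, with no restriction on the holonomy or on the sign of the Einstein constant. The example $S^{2}\times T^{3}$ is the case of a flat torus.

Let $L\subset Z$ be a compact connected real-analytic $n$-manifold on which $\Psi$ restricts to a real volume form, for instance a special Lagrangian submanifold. Call a metric $g$ on $L$ {\it compatible} if it is real-analytic with volume form $\Psi\vert_{L}$. The analytic continuation $(x,y)\mapsto \exp_{x}(iy)$ of the exponential map identifies a neighbourhood of the zero section in $TL$ with a neighbourhood of $L$ in $Z$. For a function $v>-1$ on the unit sphere bundle $\Sigma$, and small $r>0$, put
$$ M(r,v)=\{\exp_{x}\big(ir(1+v(x,y))\,y\big): (x,y)\in\Sigma\}. $$
Thus $M(r,0)$ bounds the Grauert tube of radius $r$. An Einstein metric is {\it nondegenerate} if it has no infinitesimal Einstein deformations, that is, if $\nabla^{*}\nabla-2\mathring{R}$ has no kernel on trace-free, divergence-free symmetric $2$-tensors.

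\begin{thm}
Let $n\geq 4$ and let $g$ be a compatible nondegenerate Einstein metric on $L$. Given $l$, for every sufficiently small $r$ there is a smooth function $v$, with $\Vert v\Vert_{C^{l}}=O(r^{2})$, such that $M(r,v)$ is strongly pseudoconvex and critical, with
$$ \bh=\frac{n(n-1)}{n+1}\ r^{-2n/(n+1)}. $$
\end{thm}

\begin{thm}
Let $n\geq 3$ and let $g$ be any compatible metric. Suppose that $M(r_{j},v_{j})$ are critical, that $r_{j}\rightarrow 0$, and that $v_{j}\rightarrow v>-1$ in $C^{\infty}$, where the hypersurfaces $\{(1+v)y\}\subset T_{x}L$ have positive definite second fundamental form. Then these hypersurfaces are translates of the unit spheres of an Einstein metric on $L$.
\end{thm}

Compatibility is only a normalisation. So every compact oriented nondegenerate Einstein manifold gives a family of critical hypersurfaces, and these are not Sasakian. In intrinsic terms, its unit cotangent bundle has pseudohermitian structures whose Webster Ricci tensor is a positive constant times the Levi form. The two theorems are not exact converses, since we do not treat degenerate Einstein metrics in general. We also say nothing about the minimax conjecture for the sphere made in \cite{DL}.

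The nearest analogue of Theorem 1 is the construction of constant mean curvature tubes about a nondegenerate minimal submanifold by Mahmoudi, Mazzeo and Pacard \cite{MMP}. We follow their plan of combining an approximate solution of high order with a spectral gap. There are three differences. The limiting equation here is for a metric on $L$, not for the position of $L$. The linearised operator is not hypoelliptic, and has an infinite-dimensional kernel coming from holomorphic volume-preserving maps. Finally, in \cite{MMP} some radii must be excluded because of resonances, whereas here there are none.

In the first section we find the Einstein-Hilbert functional in the expansion of $A$, and prove Theorem 2. The second section computes the second variation, and the third determines its kernel on the flat model, which rules out resonances. The next three sections prove Theorem 1, and the last gives examples.

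\section{The volume of a thin tube}

Throughout we write
$$ m=n-1,\qquad N=n+1,\qquad \lambda=mn/N. $$
Let $\mu$ be the real volume form defined by $\Psi$, and normalise $d^{c}$ by $d^{c}\,{\rm Im}\,z=d\,{\rm Re}\,z$. For a defining function $\Phi$ of $M$ put $\gamma=d^{c}\Phi\vert_{M}$, and form the densities
\begin{equation}\label{nu}
\nu_{1}=\vert\mu/d\Phi\vert,\qquad \nu_{2}=\frac{1}{m!}\vert\gamma\wedge (d\gamma)^{m}\vert,\qquad \nu=\nu_{1}^{n/N}\nu_{2}^{1/N}.
\end{equation}
Up to a constant factor, $\nu$ is the volume form of \cite[Section 1]{DL}. We have $A=\int_{M}\nu$, and $\bh$ is defined by $\delta A=\int_{M}\bh\ i_{X}\mu$ for a variation field $X$.

We will need the relation with Webster's curvature. Write $\Psi\vert_{M}=\theta\wedge\chi$ with the normalised contact form $\theta$ of \cite[Section 2]{DL}, so $\chi$ is a constant times the top exterior product of a unitary coframe. Since $\Psi$ is closed, the trace of the Tanaka-Webster connection form is $-ic\theta$ for a real function $c$. Hence the Webster Ricci tensor is $c$ times the Levi form, as in \cite{Lee}, and the $(m,0)$ part of the derivative of $\chi$ along the Reeb field is $ic\chi$. The formula for $\bh$ in \cite{DL} now shows that $\bh$ is a dimensional constant times $c$. The constant is positive, as one sees from the sphere.

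Near $L$ there is an antiholomorphic involution $\tau$ fixing $L$. It satisfies $\tau^{*}\Psi=\overline{\Psi}$ and corresponds to $y\mapsto -y$. Functions on $\Sigma$ invariant under $\tau$ will be called {\it even}. Give $\Sigma$ its usual measure, with $L^{2}$ product $\langle\ ,\ \rangle$, and define
$$ \cF_{r}(v)=r^{-\lambda}A(M(r,v))-\lambda r^{-n}V(M(r,v)). $$
Let $\cE_{r}(v)$ be the $L^{2}$ gradient of $\cF_{r}$. It is even when $v$ is even, and it vanishes exactly when $\bh=\lambda r^{-2n/N}$. We always suppose that the bodies $K_{x}\subset T_{x}L$ bounded by $\{(1+v)y\}$ are strongly convex.

\begin{lem}\label{scale}
In local coordinates on $\Sigma$, the integrand of $\cF_{r}(v)$ is a function of $r,x,y$ and the derivatives $(r\partial_{x})^{a}\partial_{y}^{b}v$ of order at most $2$, which is smooth across $r=0$. For fixed $v$ it is an even function of $r$. Thus $\cF_{r}=F_{0}+r^{2}F_{2}+O(r^{4})$ and $\cE_{r}=E_{0}+r^{2}E_{2}+O(r^{4})$. Moreover
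$$ F_{0}(v)=\int_{L}\big(A_{\rm aff}(\partial K_{x})-\lambda\,{\rm Vol}\,K_{x}\big). $$
\end{lem}

Extend analytic coordinates on $L$ to holomorphic coordinates $z$, and rescale about a point by $x=x_{0}+rx'$, $z=x_{0}+rz'$. The map $(x,y)\mapsto\exp_{x}(iry)$ becomes $z'=x'+iy+O(r)$, where the remainder is a smooth function of $(r,x,y)$. So, in the frame $r\partial_{x},\partial_{y}$, the complex structure and the form $r^{-n}\Psi$ have coefficients which are smooth in $(r,x,y)$. At $r=0$ they are those of $T_{x}L\otimes\bC$. Replacing $\Psi$ by $r^{-n}\Psi$ and $dx$ by $dx'$ accounts for the powers of $r$ in $\cF_{r}$. At $r=0$ we have the tube over $\partial K_{x}$, where $\nu$ reduces to the affine area \cite[Section 1]{DL}. Changing the sign of $r$ composes the embedding with $\tau$, which preserves the densities $\nu$ and $\mu$. This proves the lemma.

Suppose that $K_{x}=c(x)+\{\vert y\vert_{g'}\leq 1\}$, for a vector field $c$ and a metric $g'$ with the same volume form as $g$. We then call $v$ an {\it ellipsoid field}. By affine invariance every ellipsoid field is a critical point of $F_{0}$.

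\begin{prop}\label{EH}
For an ellipsoid field,
$$ F_{2}(v)=\frac{{\rm Vol}\,S^{m}}{N}\int_{L}\Big(\frac{2}{n+2}\,{\rm Scal}(g')+(\dv c)^{2}\Big). $$
\end{prop}

By approximation we may take $g'$ and $c$ analytic. Move the boundary of the Grauert tube of radius $r$ for $g'$ by the complexified flow of $c$, for time $ir$. The result is $M(r,v(r))$, where $v(r)$ is smooth in $r$ and $v(0)=v$. Conjugating by $\tau$ shows that $v(-r)=v(r)$. Since $v$ is critical for $F_{0}$ we get $\cF_{r}(v(r))=\cF_{r}(v)+O(r^{4})$, so we can compute with this hypersurface instead.

Take first $c=0$, and use the defining function $s-r$, where $s=\vert y\vert_{g'}$. On each level set $d^{c}s$ is the Liouville form of the unit sphere bundle \cite{GS,LS}, so $\nu_{2}$ is the usual measure $d\sigma$ on that bundle. A parallel orthonormal frame along a geodesic continues analytically to a frame on which $\Psi=1$. In this frame the normal Jacobi fields, at time $is$, are given by the matrices
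$$ U_{1}=1+\tfrac{1}{2}s^{2}R_{y}+O(s^{3}),\qquad U_{2}=is\big(1+\tfrac{1}{6}s^{2}R_{y}+O(s^{3})\big), $$
where $R_{y}=R(\cdot,y)y$. Hence
$$ \mu=\det\begin{pmatrix}{\rm Re}\,U_{1}&{\rm Re}\,U_{2}\\ {\rm Im}\,U_{1}&{\rm Im}\,U_{2}\end{pmatrix}ds\,d\sigma=s^{m}\big(1+\tfrac{2}{3}s^{2}\Ric(y,y)+O(s^{3})\big)\,ds\,d\sigma. $$
The coefficient of $r^{2}$ in $\cF_{r}$ is therefore $\frac{2}{3}\big(\frac{n}{N}-\frac{\lambda}{n+2}\big)\int\Ric(y,y)\,d\sigma$, which is the first term in the statement.

In general, the flow of $c$ multiplies $\Psi$ by $e^{G}$, where $G$ is the holomorphic extension of $ir\,\dv c-\frac{1}{2}r^{2}\nabla_{c}\dv c+O(r^{3})$. At $\exp_{x}(iry)$ we have
$$ \vert e^{G}\vert^{2}=1-r^{2}(2\nabla_{y}\dv c+\nabla_{c}\dv c)+O(r^{3}). $$
The term linear in $y$ integrates to zero. The other contributes $\frac{n-m}{N}{\rm Vol}\,S^{m}\int(\dv c)^{2}$, as claimed.

\medskip

We can now prove Theorem 2. The function $v_{j}$ is critical for $\cF_{r_{j}}$, with the coefficient $\lambda$ of $V$ replaced by some $\lambda_{j}$. Lemma \ref{scale} applies to the two terms of $\cF_{r}$ separately. It shows that $\lambda_{j}$ converges and that the $\partial K_{x}$ have constant affine mean curvature, the same for all $x$. A closed strongly convex hypersurface of constant affine mean curvature is an ellipsoid, by the theorem of Blaschke and Nakajima \cite{Na}. After multiplying the $r_{j}$ by a constant, we may therefore assume that $\lambda_{j}\rightarrow\lambda$ and that $v$ is an ellipsoid field.

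Let $b$ be a section of $\mathfrak{sl}(TL)$, and let $\dot{v}_{j}$ be the variation of $v_{j}$ under the fibre maps $y\mapsto c+e^{tb}(y-c)$. These preserve both terms of $F_{0}$. So when we pair the equation for $v_{j}$ with $\dot{v}_{j}$, the leading term vanishes identically. Dividing by $r_{j}^{2}$ and passing to the limit gives $\langle E_{2}(v),\dot{v}\rangle=0$. By Proposition \ref{EH}, $g'$ is critical for the total scalar curvature among metrics with the same volume form. Thus its trace-free Ricci tensor vanishes, and it is Einstein.

\section{The second variation}

From now on $v$ is even and small. Let $\cL$ be the derivative of $\cE_{r}$ at $v$, a formally self-adjoint operator of order $4$. Identify $M=M(r,v)$ with $\Sigma$, and let $H$ be its contact distribution.

Choose vector fields spanning $TL$. Take the vertical vector fields on $\Sigma$ which they define, together with $r$ times their horizontal lifts, and project all these to $H$ along the geodesic spray. This gives fields $X_{a}$ spanning $H$, each preserved by $\tau$ up to sign. For words $\alpha$ in the indices define the Folland-Stein norms
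$$ \vert f\vert_{l}^{2}=\sum_{\vert\alpha\vert\leq l}\Vert X_{\alpha}f\Vert_{L^{2}}^{2}, $$
and let $\vert\ \vert_{-2}$ be the norm dual to $\vert\ \vert_{2}$. Ordinary Sobolev norms, which do not depend on $r$, are written $\Vert\ \Vert_{l}$. We use the same notation on the {\it model}
$$ M_{0}=\{x+iy:\vert y\vert=1\}\subset\bC^{n}, $$
for which $L=\bR^{n}$, $r=1$ and $v=0$. On $M_{0}$ let $T=y\cdot\nabla_{x}$ be the Reeb field and $B=\Delta_{y}+\Delta_{x}-T^{2}$ the sub-Laplacian. Our Laplacians are non-positive.

\begin{lem}\label{second}
We have
\begin{equation}\label{form}
\langle\cL f,f'\rangle=\sum_{\vert\alpha\vert,\vert\alpha'\vert\leq 2}\int_{\Sigma}a_{\alpha\alpha'}\,X_{\alpha}f\,X_{\alpha'}f',
\end{equation}
where the coefficients are smooth functions of $r$, the point, and a finite jet of $v$. On the model $\cL=-nN^{-2}J$, where
$$ J=(B+m)^{2}+N(B+m)+N^{2}T^{2}-2N(\Delta_{x}-T^{2}). $$
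\end{lem}

Work with $r^{-n}\Psi$ and put $s=\vert y\vert/r$. As defining function take $s-1-v-\epsilon f$, multiplied by a fixed positive function so that $\nu_{1}=\nu_{2}=\nu$ when $\epsilon=0$. Pull back to $\Sigma$ and expand:
$$ \gamma=\theta+\epsilon\gamma_{1}+\epsilon^{2}\gamma_{2}+\dots,\quad \nu_{1}=(1+\epsilon a_{1}+\epsilon^{2}a_{2}+\dots)\nu,\quad \nu_{2}=(1+\epsilon b_{1}+\epsilon^{2}b_{2}+\dots)\nu. $$
By (\ref{nu}) the coefficient of $\epsilon^{2}$ in $A$ is
\begin{equation}\label{A2}
\int\Big(\frac{n}{N}a_{2}+\frac{1}{N}b_{2}-\frac{n}{2N^{2}}(a_{1}-b_{1})^{2}\Big)\nu,
\end{equation}
and by Stokes' theorem
\begin{equation}\label{b2}
m!\int b_{2}\,\nu=n\int\gamma_{2}\wedge (d\theta)^{m}+\frac{nm}{2}\int\gamma_{1}\wedge d\gamma_{1}\wedge (d\theta)^{m-1}.
\end{equation}
The forms $\gamma_{1}$ and $\gamma_{2}$ are respectively linear and quadratic in the $1$-jet of $f$. Since $H$ is a complex subspace, $\gamma_{1}\vert_{H}$ involves only $f$ and its derivatives along $H$. A transverse derivative is a combination of the $X_{a}$ and their brackets, so it has order two in the $X_{a}$. Every term above is then a product of two factors of order at most $2$, except for terms of orders $(1,3)$ in the last integral. One integration by parts puts these in the form (\ref{form}). The volume $V$ involves no derivatives of $f$.

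On the model $\theta=y\cdot dx$. Let $p$ be the component of $\nabla_{x}f$ orthogonal to $y$, and let $q=\nabla_{y}f$. With $s=1+\epsilon f$,
$$ \gamma=\theta+\epsilon\big(s\,p\cdot dy-s^{-1}q\cdot dx+(Tf)\,ds\big). $$
So $\gamma_{1}=p\cdot dy-q\cdot dx$, $\gamma_{2}(T)=(Tf)^{2}$ and $b_{1}=-Bf$. Also $a_{1}=mf$ and $a_{2}=\frac{1}{2}m(m-1)f^{2}$. The Lie derivative of $\gamma_{1}$ along $T$ is $(Tp-q)\cdot dy-Tq\cdot dx$, whence
$$ m\,\gamma_{1}\wedge d\gamma_{1}\wedge (d\theta)^{m-1}=(p\cdot Tq-q\cdot Tp+\vert q\vert^{2})\ \theta\wedge (d\theta)^{m}. $$
Now $Tq=\nabla_{y}Tf-p$ and ${\rm div}_{y}\,p={\rm div}_{x}\,q-mTf$. Integrating by parts, these give $2\int p\cdot Tq=\int (m(Tf)^{2}-\vert p\vert^{2})$. Thus
$$ \int b_{2}=\frac{n}{2}\int \big(N(Tf)^{2}-\vert p\vert^{2}+\vert q\vert^{2}\big). $$
The coefficient of $\epsilon^{2}$ in $V$ is $\frac{m}{2}\int f^{2}$, so that in $A-\lambda V$ is
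$$ -\frac{n}{2N^{2}}\int \Big(\big((B+m)f\big)^{2}-N^{2}(Tf)^{2}+N\big(mf^{2}+\vert p\vert^{2}-\vert q\vert^{2}\big)\Big). $$
This is the stated formula.

\medskip

The kernel of $\cL$ is expected to come from symmetries. Write $M=\partial\Omega$. A vector field $X$ changes $v$ at the rate $\psi_{X}=X(s-v)\vert_{M}$. (We identify real and $(1,0)$ vector fields in the usual way.) If $X$ is holomorphic near $\overline{\Omega}$ and preserves $\Psi$, then it preserves $A$ and $V$, so
\begin{equation}\label{noether}
\langle\cE_{r}(v),\psi_{X}\rangle=0.
\end{equation}
For example, let $Y$ be the extension of an analytic divergence-free field on $L$. Its flow acts on the normal bundle $iTL$ by the derivative of the flow on $L$. So if $v=O(r^{2})$ then
\begin{equation}\label{psiY}
\psi_{Y}=(\delta^{*}Y)(y,y)+O(r),
\end{equation}
where $\delta^{*}Y$ is half the Lie derivative of $g$.

To describe other such fields, fix closed holomorphic $(n-2)$-forms $\eta_{a}$ near $L$, real on $L$, which span $\Lambda^{n-2,0}$. They can be obtained from an analytic embedding of $L$ in a Euclidean space. A collection of complex functions $\beta=(\beta_{a})$ defines a vector field $X$ by
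$$ i_{X}\Psi=r^{2}\sum\partial\beta_{a}\wedge\eta_{a}, $$
and we put $\cG\beta=\psi_{X}$. If $\beta$ is holomorphic then $X$ is holomorphic and preserves $\Psi$. For any $\beta$, the class of $X$ modulo $H$ depends only on the restriction of $i_{X}\Psi$ to $H$. So $\cG$ is a real-linear operator on $M$, of first order in the $X_{a}$, with coefficients bounded uniformly in $r$.

\section{The model hypersurface}

From here until the end of Section 6 we assume $n\geq 4$. Take the Fourier transform in $x$. At frequency $\xi$ write
$$ \kappa=\vert\xi\vert,\qquad t=\xi\cdot y=\kappa u,\qquad w=1-u^{2}. $$
Then $B=\Delta_{y}-\kappa^{2}w$, and $J$ becomes the elliptic operator on $S^{m}$
\begin{equation}\label{Jxi}
J_{\xi}=(B+m)^{2}+N(B+m)-N^{2}t^{2}+2N\kappa^{2}w.
\end{equation}
In particular $J_{0}=(\Delta_{y}+m)(\Delta_{y}+2n)$, whose even kernel consists of the trace-free quadratic forms.

\begin{prop}\label{kernel}
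For $\xi\neq 0$ the even kernel of $J_{\xi}$ consists of the functions $(\zeta\cdot y)\sinh t$ with $\zeta\cdot\xi=0$.
\end{prop}

We separate variables, writing $f$ as the product of a function $\varphi(u)$ and a homogeneous harmonic polynomial of degree $j$ on $\xi^{\perp}$. Put $b=m+2j$ and
$$ D=\partial_{u}^{2}-\kappa^{2},\qquad B_{j}=wD-bu\partial_{u},\qquad \cM=w^{1-b/2}\,D\,w^{1+b/2}\,D. $$
The measure is $w^{b/2-1}du$, and $B+m$ acts as $B_{j}-(j-1)(j+m)$. Clearly $-B_{j}\geq\kappa^{2}w$ and $\cM\geq 0$. One computes
\begin{equation}\label{Bexp}
B_{j}e^{-t}=bt\,e^{-t},\qquad B_{j}(te^{-t})=(bt^{2}-bt-2\kappa^{2}w)e^{-t}.
\end{equation}
We claim that
$$ \cM=B_{j}^{2}+bB_{j}-b^{2}t^{2}+2b\kappa^{2}w. $$
Both sides are self-adjoint, with polynomial coefficients and the same leading term, so their difference has order at most $2$. By (\ref{Bexp}) the difference annihilates $e^{\pm t}$, so it is a polynomial times $D$. Self-adjointness forces that polynomial to be a multiple of $w^{1-b/2}$. Since $b>2$ it is zero, which proves the claim. Substituting in (\ref{Jxi}) gives
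\begin{equation}\label{sep}
J_{\xi}=\cM+(j-1)\Big((j+n)\big(-2B_{j}+4t^{2}+(j-2)(j+m)\big)-4\kappa^{2}w\Big).
\end{equation}
For $j\geq 2$ this is positive. For $j=1$ its kernel is spanned by $e^{\pm t}$, which yields the functions in the statement. It remains to treat $j=0$, where $B_{0}=B$, $\varphi$ is even, and
\begin{equation}\label{zonal}
J_{\xi}=\cM+2nB+2mn+4\kappa^{2}w-4nt^{2}.
\end{equation}
We will show that the quadratic form of $J_{\xi}$ takes a negative value and is positive definite on a hyperplane. This excludes a kernel, since a null vector and a negative vector would span a non-positive plane.

Expanding $\int\vert\nabla\varphi-su\varphi\nabla u\vert^{2}\geq 0$ on the sphere, and using ${\rm div}(u\nabla u)=nw-m$, we get for each constant $s\geq 0$
\begin{equation}\label{ground}
-B\geq sm+\big(\kappa^{2}-s(s+n)\big)w.
\end{equation}

{\it A negative direction.} If $\kappa^{2}\geq nN/(n-2)$, take $\varphi=\cosh t$. Then $\cM\varphi=0$, and (\ref{zonal}), together with (\ref{ground}) for $s=1$, gives
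$$ \langle J_{\xi}\varphi,\varphi\rangle\leq\int\Big(\big(2nN-2(n-2)\kappa^{2}\big)w-4nt^{2}\Big)\varphi^{2}<0. $$
Otherwise take $\varphi=u^{2}-1/n$, so that $(B+m)\varphi=-(N+\kappa^{2}w)\varphi$. Denote averages against $\varphi^{2}$ by a bar. The moments of $u$ on the sphere give
$$ \overline{u^{2}}=\frac{5n-4}{n(n+4)},\qquad \overline{w^{2}}<\overline{w}=\frac{n^{2}-n+4}{n(n+4)}. $$
By (\ref{Jxi}),
$$ \frac{\langle J_{\xi}\varphi,\varphi\rangle}{\kappa^{2}\Vert\varphi\Vert^{2}}=\kappa^{2}\overline{w^{2}}+3N\overline{w}-N^{2}\overline{u^{2}}<\frac{nN}{n-2}\,\overline{w}-\frac{2N(n-2)}{n}. $$
The right hand side is a positive multiple of $-(n-4)(n^{2}+5n-8)$, which is not positive.

{\it A positive hyperplane.} Choose $a>1$ and $\rho$ with
$$ \kappa^{2}=\frac{a(a-1)(n+2a)}{2a-1},\qquad \rho=2mn-\frac{2\kappa^{2}(m+2a)}{a}. $$
From (\ref{Bexp}) and (\ref{zonal}),
$$ J_{\xi}e^{-t}=\big(2mn(1+t)+4\kappa^{2}-4Nt^{2}\big)e^{-t},\qquad J_{\xi}(te^{-t})=-2\kappa^{2}(m+2nt)e^{-t}. $$
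With (\ref{Bexp}) again, this shows that $J'=J_{\xi}+4aB-\rho$ annihilates
$$ \varphi_{1}=(a+t)e^{-t},\qquad\varphi_{2}=(a-t)e^{t}. $$
Their Wronskian is a multiple of $a^{2}-a-t^{2}$, so it has two simple zeros $\pm u_{0}$, both in $(-1,1)$. Impose on the smooth even function $\varphi$ the single linear condition that its $1$-jet at $u_{0}$ lies in the line spanned by the $1$-jets of $\varphi_{1},\varphi_{2}$. The same then holds at $-u_{0}$. By Cramer's rule there are smooth functions $c_{i}$ with $\varphi=\sum c_{i}\varphi_{i}$ and $\varphi'=\sum c_{i}\varphi_{i}'$.

The quadratic form of $J'$ is $\int\ell(\varphi,\varphi)\,du$, where
$$ \ell(\varphi,\varphi)=p_{2}\varphi''^{2}+p_{1}\varphi'^{2}+p_{0}\varphi^{2}, $$
$p_{2}=w^{1+m/2}$, and $p_{1}$ is $w^{m/2}$ times a polynomial. Following Jacobi, set
$$ \Gamma_{ik}=p_{2}\varphi_{i}''\varphi_{k}'+\big(p_{1}\varphi_{i}'-(p_{2}\varphi_{i}'')'\big)\varphi_{k}. $$
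This vanishes at $u=\pm1$ and has derivative $\ell(\varphi_{i},\varphi_{k})$, so it is symmetric in $i,k$. Since $\sum c_{i}'\varphi_{i}=0$ we obtain
$$ \ell(\varphi,\varphi)=p_{2}\Big(\sum c_{i}'\varphi_{i}'\Big)^{2}+\Big(\sum\Gamma_{ik}c_{i}c_{k}\Big)'. $$
Hence $J'\geq 0$ on our hyperplane.

It remains to check that $J_{\xi}-J'=\rho-4aB$ is positive. Put
$$ \sigma=\frac{\kappa^{2}}{a(n+a)}=\frac{(a-1)(n+2a)}{(2a-1)(n+a)}<1. $$
Then (\ref{ground}) with $s=\sigma a$ gives $-B\geq\sigma am$, and so
$$ \tfrac{1}{2}(\rho-4aB)\geq mn(1-\sigma)+\sigma a\big(2(m-1)a-(3m+2)\big). $$
As $m\geq 3$, this is positive when $a\geq 3$. When $a\leq 3$ we have $\sigma\leq 4/7$ and
$$ a\big(2(m-1)a-(3m+2)\big)\geq-\frac{(3m+2)^{2}}{8(m-1)}\geq-\frac{11}{16}(3m+2)>-\frac{11}{16}mn. $$
The lower bound then exceeds $mn(1-\frac{4}{7}\cdot\frac{27}{16})>0$. This completes the proof of Proposition \ref{kernel}.

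\medskip

We need a uniform version, away from $\xi=0$.

\begin{lem}\label{model}
Let $0<\epsilon<1$. Every smooth, compactly supported, even real function $f$ on $M_{0}$ can be written as $f=k+\cG\beta+f'$. Here $k$ is a field of trace-free quadratic forms in $y$, with Fourier transform supported in $\vert\xi\vert\leq\epsilon$, the functions $\beta$ are smooth and CR, and
$$ \Vert k\Vert_{0}\leq\Vert f\Vert_{0},\qquad\vert\beta\vert_{3}\leq C_{\epsilon}\vert f\vert_{2},\qquad\vert f'\vert_{2}\leq C\epsilon\vert f\vert_{2}+C_{\epsilon}\vert Jf\vert_{-2}. $$
\end{lem}

We work at each frequency. With $\Lambda=1-B$, the norms $\vert f\vert_{\pm2}$ and $\Vert\Lambda^{\pm1}f\Vert_{0}$ are equivalent \cite{FS}. For $\kappa\leq\epsilon$ let $k$ be the $L^{2}$ projection of $f$ to the trace-free quadratic forms. The estimate then follows from $J_{\xi}=J_{0}+O(\kappa^{2})$.

For $\kappa>\epsilon$ we let $\cG\beta$ be the projection of $f$ to the kernel of $J_{\xi}$, orthogonal for the norm $\Vert\Lambda f\Vert_{0}$. We must show that the non-zero spectrum of $\Lambda^{-1}J_{\xi}\Lambda^{-1}$ on even functions stays away from $0$. On a compact range of $\kappa$ this holds because we have a continuous family of Fredholm operators with kernels of constant dimension $m$. For large $\kappa$ we regard $-B=-\Delta_{y}+\kappa^{2}w$ as a Schr\"odinger operator on $\bR{\bf P}^{m}$ with one nondegenerate well. By the harmonic approximation \cite{Si}, the eigenvalues of $\Lambda/\kappa$ converge, with multiplicities, to those of the $m$-dimensional oscillator. These are $m,m+2,m+4,\dots$, and $m+2=N$ has multiplicity $m$. Since $t^{2}=\kappa^{2}-\kappa^{2}w$ and $\kappa^{2}w\leq\Lambda$,
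$$ \Lambda^{-1}J_{\xi}\Lambda^{-1}=1-N^{2}\kappa^{2}\Lambda^{-2}+O(\kappa^{-1}) $$
in operator norm. So exactly $m$ eigenvalues approach $0$, and the kernel accounts for all of them.

Finally, the kernel element $e^{i\xi\cdot x}(\zeta\cdot y)\sinh t$, together with its conjugate at $-\xi$, comes from a multiple of the vector field $X=e^{i\xi\cdot z}\zeta$. A primitive of $i_{X}\Psi$ is $\kappa^{-2}e^{i\xi\cdot z}i_{\zeta}i_{\xi}\Psi$, up to a factor of modulus one, and we take $\beta$ to be its coefficients. For large $\kappa$ these functions are concentrated where $w=O(1/\kappa)$. Hence $\vert\beta\vert_{3}\leq C\kappa^{1/2}\vert\zeta\vert\,\Vert e^{t}\Vert_{0}$. On the other hand the $\vert\ \vert_{2}$ norm of the kernel element is at least $C^{-1}\kappa$ times its $L^{2}$ norm, so at least $C^{-1}\kappa^{1/2}\vert\zeta\vert\,\Vert e^{t}\Vert_{0}$. This gives the bound on $\beta$.

\section{Approximate solutions}

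Now let $g$ be a nondegenerate Einstein metric. Let $\cQ$ be the space of trace-free symmetric $2$-tensors on $L$, regarded as functions $k(y,y)$ on $\Sigma$, and let $\pi$ be the orthogonal projection to $\cQ$. The derivative $\cL_{0}$ of $E_{0}$ at $v=0$ acts on each fibre as a multiple of $J_{0}$. So on even functions it has kernel $\cQ$, and it is invertible on the kernel of $\pi$. By Proposition \ref{EH} the Einstein equation says that $\pi E_{2}(0)=0$. Hence there is an even function $v_{1}$ with
$$ \cL_{0}v_{1}=-E_{2}(0). $$
At $v=r^{2}v_{1}$ we have $\cL=\cL_{0}+r^{2}\cL_{2}+O(r^{4})$, where $\cL_{2}=E_{2}'+E_{0}''(v_{1},\cdot)$ and primes denote derivatives at $v=0$. Define $\cP=\pi\cL_{2}:\cQ\rightarrow\cQ$.

\begin{lem}\label{slow}
Every $k\in\cQ$ has an orthogonal decomposition $k=\delta^{*}Y+\cP k'$, where $\dv Y=0$ and
$$ \Vert Y\Vert_{l+1}+\Vert k'\Vert_{l+2}\leq C_{l}\Vert k\Vert_{l}\qquad(l\geq 0). $$
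\end{lem}

Let $v(t)$ be a path of centred ellipsoid fields with $v(0)=0$ and $\dot{v}(0)=k$. Differentiating $E_{0}(v(t))=0$ twice gives
\begin{equation}\label{cubic}
E_{0}''(k,k)=-\cL_{0}\ddot{v}.
\end{equation}
By the symmetry of the third derivative of $F_{0}$,
$$ \langle\cL_{2}k,k\rangle=\langle E_{2}'k,k\rangle-\langle\cL_{0}\ddot{v},v_{1}\rangle=\langle E_{2}'k,k\rangle+\langle E_{2}(0),\ddot{v}\rangle=\frac{d^{2}}{dt^{2}}F_{2}(v(t))\Big\vert_{t=0}. $$
So by Proposition \ref{EH}, $\cP$ is a non-zero multiple of the linearised trace-free Ricci tensor.

The standard splitting of symmetric tensors and the Hodge decomposition give
$$ k=k_{0}+\delta^{*}Y+(\nabla^{2}\phi)_{0}, $$
with elliptic estimates. Here $k_{0}$ and $Y$ are divergence-free, and $(\ )_{0}$ denotes the trace-free part. At an Einstein metric the linearised trace-free Ricci tensor maps these three terms to
$$ \tfrac{1}{2}(\nabla^{*}\nabla-2\mathring{R})k_{0},\qquad 0,\qquad \tfrac{n-2}{2n}(\nabla^{2}\Delta\phi)_{0}, $$
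and the first is again divergence-free \cite[Chapters 4 and 12]{Be}. Nondegeneracy inverts the first operator, and $\Delta^{-1}$ inverts the third. The decomposition in the lemma is orthogonal because $\cP$ is self-adjoint and annihilates $\delta^{*}Y$.

\begin{prop}\label{formal}
There are smooth even functions $v_{1},v_{2},\dots$ such that, for each $q$, the sum $v=r^{2}v_{1}+\dots+r^{2q}v_{q}$ satisfies $\cE_{r}(v)=O(r^{2q+2})$ in $C^{\infty}$.
\end{prop}

Suppose that $\cE_{r}(v)=r^{2q+2}e+O(r^{2q+4})$; for $q=1$ this holds by the choice of $v_{1}$. By (\ref{noether}) and (\ref{psiY}), $e$ is orthogonal to $\delta^{*}Y$ for all analytic divergence-free $Y$, and so for all smooth ones. Thus $\pi e$ is in the image of $\cP$. Adding $r^{2q}k+r^{2q+2}v'$ to $v$, with $k\in\cQ$, changes $e$ to $e+\cL_{2}k+\cL_{0}v'$. When $q=1$ there is a further term $\frac{1}{2}E_{0}''(k,k)$, which lies in the image of $\cL_{0}$ by (\ref{cubic}). So we choose $k$ to remove the component in $\cQ$, and then $v'$ to remove the rest. Each coefficient is altered once, by an element of the kernel of $\cL_{0}$, and this does not affect the earlier steps. From now on $v_{1}$ denotes the final choice.

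\section{The small eigenvalues}

Fix a large integer $d_{0}$, at least the $l$ of Theorem 1. Call $v$ {\it admissible} if it is smooth and even and $\Vert v-r^{2}v_{1}\Vert_{C^{d_{0}}}\leq r^{3}$. Write $e=\cE_{r}(v)$. In what follows $r$ is small, and all constants, and the terms $o(1)$ as $r\rightarrow0$, are uniform in admissible $v$. We give $M$ the pseudohermitian structure defined by $r^{-n}\Psi$.

Fix $R\geq 1$. In the rescaled charts of Lemma \ref{scale}, based on normal coordinates, the part of $M$ over a ball of radius $3Rr$ converges to the model as $r\rightarrow 0$. The convergence is uniform in the centre of the ball. Apply Gray's argument to the linear path between the contact forms, which we can take to be odd under $\tau$. This corrects the chart, over the ball of radius $2Rr$, to a $\tau$-equivariant contactomorphism, and the correction tends to the identity. The operators $\cG,\db_{b},\Box_{b}$ and the form (\ref{form}) are built from vector fields tangent to $H$. So in these {\it contact charts} they are expressed in the fields $X_{a}$ of the model, with coefficients which converge in $C^{4}$ to those of the model.

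We will also use functions $\chi_{i}$ on $L$ with $\sum\chi_{i}^{2}=1$. They are supported in balls of radius $Rr$ with bounded overlap, and satisfy $\vert\nabla^{l}\chi_{i}\vert\leq C_{l}(Rr)^{-l}$. Commuting $\chi_{i}$ past an $X_{a}$ gains a factor $O(1/R)$.

Given an integer $K$, call a smooth function $\psi$ {\it trivial} if
$$ \langle e,\psi\rangle=0,\qquad\vert\cL\psi\vert_{-2}\leq r^{-K}\Vert e\Vert_{C^{1}}. $$

\begin{lem}\label{gauge}
There is a $K$ with the following properties.
\begin{itemize}
\item If $X$ is holomorphic near $\overline{\Omega}$, preserves $\Psi$, and has $\Vert X\vert_{M}\Vert_{0}\leq r^{-3}$, then $\psi_{X}$ is trivial.
\item If $\beta$ is smooth on $M$ and $\vert\beta\vert_{3}\leq r^{-3}$, then there is a trivial $\psi$ with
$$ \vert\psi-\cG\beta\vert_{2}\leq C\vert\db_{b}\beta\vert_{2}+r. $$
\end{itemize}
\end{lem}

The identity (\ref{noether}) holds for all nearby $v$. Differentiating it in a direction $f$ gives
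$$ \langle\cL f,\psi_{X}\rangle=\big\langle e,\ Xf-f\,\partial_{s}(X(s-v))\big\rangle. $$
The Cauchy-Riemann equations express the normal derivatives of $X$ by tangential ones, which we integrate by parts. The right hand side is then at most $r^{-C}\Vert e\Vert_{C^{1}}\Vert X\Vert_{0}\Vert f\Vert_{1}$. Since $\Vert f\Vert_{1}\leq Cr^{-1}\vert f\vert_{2}$, the first item follows.

For the second we use the Kohn Laplacian on $(0,1)$-forms. Tanaka's Bochner formula \cite{Ta} (see also \cite[Section 6]{Lee}) gives
$$ \langle\Box_{b}\phi,\phi\rangle\geq\frac{m-1}{m}\int\Ric(\phi,\overline{\phi}), $$
where $\Ric$ is the Webster Ricci tensor. The rescaled $\bh$ tends to $\lambda>0$, so by Section 1 we have $\Box_{b}\geq C^{-1}$. Since $m\geq 2$, the operator $\Box_{b}$ is hypoelliptic, and on the model it satisfies $\vert\phi\vert_{4}\leq C(\vert\Box_{b}\phi\vert_{2}+\vert\phi\vert_{0})$ by \cite{FS}. The contact charts and the $\chi_{i}$, with $R$ large and fixed, transfer this estimate to $M$ with a uniform constant. Therefore $\beta'=\beta-\db_{b}^{*}\Box_{b}^{-1}\db_{b}\beta$ is smooth and CR, and $\vert\beta-\beta'\vert_{3}\leq C\vert\db_{b}\beta\vert_{2}$.

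The domain $\Omega$ is strongly pseudoconvex, has connected boundary, and lies in a Stein neighbourhood of $L$. So $\beta'$ extends holomorphically to $\Omega$, smoothly up to the boundary. It can be approximated in $C^{3}(\overline{\Omega})$ by functions holomorphic near $\overline{\Omega}$ (see \cite{FFW}). The vector field defined by a close approximation has norm $O(r^{-2})$, and the first item applies. This proves the lemma.

\medskip

The main step is to show that symmetries account for all the small eigenvalues of $\cL$.

\begin{prop}\label{small}
Let $r$ be sufficiently small, and let $v$ be admissible with $\Vert e\Vert_{C^{1}}\leq r^{K+4}$. Suppose that $f$ is smooth and even, with $\vert f\vert_{2}=1$ and $\vert\cL f\vert_{-2}\leq 2r^{3}$. Then $\vert f-\psi\vert_{2}\leq 1/3$ for some sum $\psi$ of three even trivial functions.
\end{prop}

The even part of a trivial function is trivial, so we need not keep track of parity. We choose $\epsilon$ small, then $R\geq1/\epsilon$ large, and then $r\leq\epsilon$ small. Constants written $C$ do not depend on $\epsilon$ or $R$.

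{\it High frequencies.} Let $f_{i}$ be $\chi_{i}f$, viewed on the model through a contact chart. By (\ref{form}), the forms $\langle\cL(\chi_{i}f),f'\rangle$ and $\langle\cL f,\chi_{i}f'\rangle$ differ by terms containing a derivative of $\chi_{i}$. Giving the model $r^{n}$ times its usual measure, and using the bounded overlap, we get
$$ \sum\vert f_{i}\vert_{2}^{2}\leq C,\qquad\sum\vert Jf_{i}\vert_{-2}^{2}\leq CR^{-2}+o(1). $$
Write $f_{i}=k_{i}+\cG\beta_{i}+f_{i}'$ by Lemma \ref{model}, and put
$$ k=\sum\chi_{i}k_{i},\qquad\beta=\sum\chi_{i}\beta_{i}. $$
We transfer $\beta_{i}$ to $M$ by the contact chart. We transfer $k_{i}$ by the uncorrected chart and an orthonormal frame, so that $k\in\cQ$. The change of chart costs only $o(1)$, because all derivatives of $k_{i}$ are controlled by its $L^{2}$ norm. Since $f=\sum\chi_{i}f_{i}$,
$$ \vert f-k-\cG\beta\vert_{2}+\vert\db_{b}\beta\vert_{2}\leq C\epsilon+C_{\epsilon}(R^{-1}+o(1)),\qquad\vert\beta\vert_{3}\leq C_{\epsilon}. $$
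By our order of choices and Lemma \ref{gauge}, there is a trivial $\psi_{1}$ such that $\tilde{f}=f-\psi_{1}$ satisfies
\begin{equation}\label{step1}
\vert\tilde{f}-k\vert_{2}\leq C\epsilon,\qquad\vert\cL\tilde{f}\vert_{-2}\leq 3r^{3}.
\end{equation}
The restriction on the frequencies of $k_{i}$ gives
\begin{equation}\label{band}
\Vert k\Vert_{l}\leq C_{l}(\epsilon/r)^{l}\qquad(l\geq0).
\end{equation}

{\it The Einstein operator.} Write $k=\delta^{*}Y+\cP k'$ by Lemma \ref{slow}. Then $\Vert Y\Vert_{l+1}$ and $\Vert k'\Vert_{l+2}$ obey the bound (\ref{band}). By Lemma \ref{scale} and admissibility, $\cL_{2}$ has order at most $2$ in $x$, and locally
$$ \cL=\cL_{0}+r^{2}\cL_{2}+r^{3}\sum_{\vert a\vert\leq3}\ell_{a}\partial_{x}^{a}+r^{4}\sum_{\vert a\vert=4}\ell_{a}\partial_{x}^{a}, $$
where the $\ell_{a}$ are operators along the fibres with bounded coefficients. Define
$$ v'=-\cL_{0}^{-1}(1-\pi)\cL_{2}k',\qquad f'=k'+r^{2}v'. $$
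The function $v'$ is linear in the $2$-jet of $k'$, with fixed smooth coefficients on $\Sigma$, so it also obeys (\ref{band}). It follows that
$$ \vert f'\vert_{2}\leq C,\qquad\Vert\cL f'-r^{2}\cP k'\Vert_{0}\leq Cr^{2}\epsilon. $$
Using (\ref{step1}),
$$ \Vert\cP k'\Vert_{0}^{2}=\langle k,\cP k'\rangle=r^{-2}\langle\tilde{f},\cL f'\rangle+O(\epsilon)=O(r)+O(\epsilon). $$
The terms of $\vert\cP k'\vert_{2}$ which contain a derivative $r\partial_{x}$ are $O(\epsilon)$, by (\ref{band}). So $\vert\cP k'\vert_{2}\leq C\sqrt{\epsilon}$, and
$$ \vert f-\psi_{1}-\delta^{*}Y\vert_{2}\leq C\sqrt{\epsilon}. $$

{\it Extending the vector field.} By Hodge theory on $L$,
$$ i_{Y}\Psi=i_{Y_{0}}\Psi+d\Big(\sum b_{a}\eta_{a}\Big),\qquad\Vert b_{a}\Vert_{l+2}\leq C_{l}(\epsilon/r)^{l}, $$
where the first term is harmonic. So $Y_{0}$ is bounded in a fixed finite-dimensional space of analytic fields. Hence $\psi_{2}=\psi_{Y_{0}}$ is trivial, and it equals $\delta^{*}Y_{0}+O(r)$.

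Extend each $b=b_{a}$ to a neighbourhood of $L$ by
$$ \tilde{b}(\exp_{x}(iy))=b+i\nabla_{y}b-\tfrac{1}{2}\nabla^{2}_{y,y}b, $$
and now put $\beta=r^{-2}\tilde{b}$. Then $\vert\beta\vert_{3}\leq Cr^{-2}$. When $b$ is analytic, $\tilde{b}$ agrees with its holomorphic extension to second order along $L$. So for any $b$, the form $\db\tilde{b}$ is linear in the $3$-jet of $b$, with coefficients $O(\vert y\vert^{2})$. For the same reason the derivation of (\ref{psiY}) applies to the vector field defined by $\beta$, which restricts to $Y-Y_{0}$ on $L$. Recall that the rescaled $\db_{b}$ carries a factor $r$. Thus $\db_{b}\beta$ and $\cG\beta-\delta^{*}(Y-Y_{0})$ are both linear in the $3$-jet of $b$, with coefficients which are $O(r)$ in $C^{2}(\Sigma)$. Their $\vert\ \vert_{2}$ norms are at most
$$ Cr\sum_{l\leq2}r^{l}\Vert b\Vert_{l+3}\leq C\epsilon. $$
Lemma \ref{gauge} now gives a trivial $\psi_{3}$ with $\vert f-\psi_{1}-\psi_{2}-\psi_{3}\vert_{2}\leq C\sqrt{\epsilon}$. For small $\epsilon$ this proves the proposition.

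\section{Solving the equation}

Although $\cL$ is not invertible, we can solve the linearised equation up to a quadratic error.

\begin{prop}\label{inverse}
There are constants $d,C,C_{s}$ with the following property. For $r,v$ as in Proposition \ref{small} there is a smooth even function $f$ such that, for all integers $s\geq 0$,
$$ \Vert f\Vert_{0}\leq r^{-3}\Vert e\Vert_{0},\qquad\Vert e+\cL f\Vert_{-2}\leq r^{-C}\Vert e\Vert_{d}^{2},\qquad\Vert f\Vert_{s}\leq r^{-C_{s}}(1+\Vert v\Vert_{s+d}). $$
\end{prop}

Let $\cS$ be the completion of the even functions in the norm $\vert\ \vert_{2}$, with inner product $(\ ,\ )$. Let $\cD=\sum_{\vert\alpha\vert\leq2}X_{\alpha}^{*}X_{\alpha}$ be the isomorphism from $\cS$ to its dual. Then $\cA=\cD^{-1}\cL$ is a bounded self-adjoint operator on $\cS$. Let $\Pi$ be its spectral projection for $[-r^{3},r^{3}]$, and put
$$ \hat{e}=\cD^{-1}e,\qquad\delta=3r^{-K}\Vert e\Vert_{C^{1}}\leq3r^{4}. $$
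Let $\phi$ be a unit vector in the image of $\Pi$. Proposition \ref{small}, applied to a smooth approximation of $\phi$, gives $\psi$ with
$$ \vert\phi-\psi\vert_{2}\leq1/2,\qquad(\hat{e},\psi)=0,\qquad\vert\cA\psi\vert_{2}\leq\delta. $$
In particular $\vert(1-\Pi)\psi\vert_{2}\leq r^{-3}\delta$. Writing $\phi=\Pi\psi+\Pi(\phi-\psi)$ we get
$$ \vert\cA\phi\vert_{2}\leq\delta+\tfrac{1}{2}\Vert\cA\Pi\Vert,\qquad(\hat{e},\phi)\leq r^{-3}\delta\Vert e\Vert_{0}+\tfrac{1}{2}\vert\Pi\hat{e}\vert_{2}. $$
Taking the supremum over $\phi$ gives $\Vert\cA\Pi\Vert\leq2\delta$ and $\vert\Pi\hat{e}\vert_{2}\leq2r^{-3}\delta\Vert e\Vert_{0}$.

Define $f=-\cA^{-1}(1-\Pi)\hat{e}$. Since $e+\cL f=\cD\Pi\hat{e}$, the first two estimates hold. We have also shown that $\cA$ has no spectrum in $6r^{4}<\vert z\vert<r^{3}$. So
$$ f=-\frac{1}{2\pi i}\oint_{\vert z\vert=r^{3}/2}f_{z}\,\frac{dz}{z},\qquad f_{z}=(\cL-z\cD)^{-1}e, $$
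and on this circle the inverse, from the dual of $\cS$ to $\cS$, has norm at most $4r^{-3}$.

It remains to estimate $f_{z}$. Choose finitely many odd functions on $\Sigma$ whose $1$-jets span at every point. Taken as Hamiltonians for the contact form of $M$, which is odd, they define $\tau$-invariant contact vector fields $W_{b}$ which span $T\Sigma$. The flows of these fields preserve $\cS$. Under any finite composition of the flows, $e$ and the coefficients of $\cL-z\cD$ in the form (\ref{form}) vary smoothly with the time parameters. So the pull-back of $f_{z}$ varies smoothly in $\cS$, and $f_{z}$ is smooth.

The coefficients of $W_{b}$, $X_{a}$ and (\ref{form}), and the function $e$, depend smoothly on a finite jet of $v$, of order $d_{1}$ say, with bounds polynomial in $1/r$. We may assume $d_{0}\geq d_{1}$. Put $V_{l}=1+\Vert v\Vert_{C^{l+d_{1}}}$. Since $V_{0}$ is bounded, interpolation gives $V_{l}V_{l'}\leq C_{l,l'}V_{l+l'}$, and bounds $l$ derivatives of any of these coefficients by $r^{-C_{l}}V_{l}$. Each bracket $[W_{b},X_{a}]$ is a combination of the $X_{a}$. So differentiating the equation for $f_{z}$ along a word $W_{\alpha}$ of length $l$ produces only terms of the form (\ref{form}), and
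$$ \vert W_{\alpha}f_{z}\vert_{2}\leq r^{-C_{l}}\Big(V_{l}+\sum_{\vert\alpha'\vert<l}V_{l-\vert\alpha'\vert}\,\vert W_{\alpha'}f_{z}\vert_{2}\Big). $$
By induction $\vert W_{\alpha}f_{z}\vert_{2}\leq r^{-C_{l}}V_{l}$, with new constants. The third estimate follows by Sobolev embedding.

\medskip

We finish the proof of Theorem 1 with Moser's iteration \cite{Mo}. That an approximate inverse of this kind suffices is an observation of Zehnder \cite{Ze}; we give the details to keep track of $r$. Increase $d$ so that $\Vert\ \Vert_{d}$ controls the $C^{d_{0}}$ norm. For admissible $v$ and small $f$ we then have
\begin{gather*}
\Vert\cE_{r}(v)\Vert_{s}\leq C_{s}(1+\Vert v\Vert_{s+d}),\qquad\Vert\cL f\Vert_{0}\leq C\Vert f\Vert_{d},\\
\Vert\cE_{r}(v+f)-\cE_{r}(v)-\cL f\Vert_{0}\leq C\Vert f\Vert_{d}^{2}.
\end{gather*}
Define the Sobolev norms by a fixed $\tau$-invariant Laplacian on $\Sigma$, and let $S_{t}$ be the projection to frequencies at most $t$. Put $b=2d+4$, and fix $s\geq(d+2)(b+26)$. Take $t_{0}=r^{-p}$, with $p\geq K+4$ so large that $t_{0}$ exceeds all the constant factors, for this $s$, in these estimates and in Proposition \ref{inverse}.

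Let $v^{(0)}$ be given by Proposition \ref{formal} with $q=8p$. Define
$$ v^{(j+1)}=v^{(j)}+S_{t_{j}}f_{j},\qquad t_{j+1}=t_{j}^{3/2}, $$
where $f_{j}$ is given by Proposition \ref{inverse} at $v^{(j)}$. With $e_{j}=\cE_{r}(v^{(j)})$, we claim that
$$ \Vert e_{j}\Vert_{-2}\leq t_{j}^{-16},\qquad1+\Vert v^{(j)}\Vert_{s+d}\leq t_{j}^{b},\qquad\Vert v^{(j)}-v^{(0)}\Vert_{d}\leq\sum_{i<j}t_{i}^{-13}. $$
For small $r$ this holds when $j=0$. Suppose that it holds for $j$, and write $t=t_{j}$. The last inequality shows that $v^{(j)}$ is admissible and that $\Vert e_{j}\Vert_{C^{1}}\leq r^{K+4}$, so $f_{j}$ is defined. Both $\Vert e_{j}\Vert_{s}$ and $\Vert f_{j}\Vert_{s}$ are at most $t^{b+1}$. By interpolation and the choice of $s$ we get in turn
$$ \Vert e_{j}\Vert_{d}\leq t^{-15},\quad\Vert f_{j}\Vert_{0}\leq t^{-14},\quad\Vert f_{j}\Vert_{d}\leq t^{-13},\quad\Vert f_{j}-S_{t}f_{j}\Vert_{d}\leq t^{-26}. $$
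Hence
$$ \Vert e_{j+1}\Vert_{-2}\leq t(t^{-30}+2t^{-26})\leq t^{-24},\qquad1+\Vert v^{(j+1)}\Vert_{s+d}\leq t^{b}+t^{b+d+1}\leq t^{3b/2}. $$
This closes the induction.

For any other $s'$, the quantity $1+\Vert v^{(j)}\Vert_{s'+d}$ grows by a factor at most $C(s',r)t_{j}^{d}$ at each step, so it is $O(t_{j}^{b})$. Thus $\Vert f_{j}\Vert_{s'}=O(t_{j}^{b})$. Interpolating with $\Vert f_{j}\Vert_{0}\leq t_{j}^{-14}$ shows that $v^{(j)}$ converges in $C^{\infty}$. The limit is admissible and solves $\cE_{r}(v)=0$, which proves Theorem 1.

\section{Examples}

An Einstein metric is analytic in harmonic coordinates \cite[Chapter 5]{Be}. So any compact oriented Einstein manifold arises as $L$, with $Z$ a complexification and $\Psi$ the extension of the volume form. If instead $L\subset Z$ is given, any Einstein metric on the smooth manifold $L$ becomes compatible after a scaling and a diffeomorphism. This follows from the uniqueness of the analytic structure and Moser's theorem on volume forms. The hypersurfaces of Theorem 1 converge locally to $M_{0}$, whose Reeb flow $x\mapsto x+ty$ does not preserve the CR structure. So they are not Sasakian.

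If $g$ has constant curvature then the hypersurfaces $M(r,0)$ are locally homogeneous under maps preserving $\Psi$, so they are already critical. This gives a complete statement in the dimension emphasised in \cite{DL}: {\it a special Lagrangian in a Calabi-Yau threefold is a limit of critical hypersurfaces, in the sense of Theorem 2, if and only if it admits a metric of constant curvature.}

Einstein metrics of negative sectional curvature are nondegenerate, by a theorem of Koiso \cite[Chapter 12]{Be}. So Theorem 1 applies to the metrics of Fine and Premoselli \cite{FP} and of Hamenst\"adt and J\"ackel \cite{HJ}. In each dimension $n\geq4$ these give critical hypersurfaces over infinitely many manifolds which have no locally symmetric metric.

Finally, Proposition \ref{EH} shows that the solutions of Theorem 1 have
$$ \cF_{r}(v)=F_{0}(0)+\frac{2r^{2}\,{\rm Vol}\,S^{m}}{(n+1)(n+2)}\int_{L}{\rm Scal}(g)+O(r^{4}). $$
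So two compatible Einstein metrics with different scalar curvatures give, for small $r$, domains which are not related by any volume-preserving biholomorphism. For example, let $Z$ be the quadric $\sum z_{a}^{2}=1$ in $\bC^{8}$ with its invariant volume form, and let $L=S^{7}$. The squashed Einstein metric is nondegenerate \cite[Proposition 8.2]{AS}. By Bishop's theorem its scalar curvature differs from that of the round metric of the same volume. Thus for every large value of $\bh$ the quadric contains two inequivalent critical hypersurfaces, isotopic through strongly pseudoconvex ones.

\end{document}
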